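\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{explanation}{Explanation}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\unif}{unif}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
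\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\Ra}{\mathrm{Random}}
\newcommand{\Ev}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Changing Seven Characteristics at Once]
{Changing Seven Cardinal Characteristics at Once While Keeping
$\omega$-Sequences and Cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seven entries of Cicho\'n's Diagram can differ between universes
$V_1\subseteq V_2$ with the same $\omega$-sequences and the same
cofinalities. We show that, given a failure of covering between $V_1$ and
$V_2$, a single c.c.c.\ forcing makes all seven differ between $V_1[G]$ and
$V_2[G]$. The old and the new values of both covering numbers and both
uniformities are prescribed separately. The proof uses an iteration with
non-transitive memory and an averaging of conditions over its automorphisms.
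\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In \cite{MS}, continuing \cite{Mi98}, Mildenberger and Shelah construct models
$V_1\subseteq V_2$ of ZFC that have the same $\omega$-sequences and the same
cofinalities and yet disagree about entries of Cicho\'n's Diagram. Such models
always agree about $\gd$, $\cof(\cM)$ and $\cof(\cN)$
\cite[Corollary 1.5]{MS}. The other seven entries are treated there by two
separate constructions, each starting from a set $C\in V_2$ that has no small
superset in $V_1$. The first \cite[Theorems 1.1 and 1.3]{MS} lowers the five
entries on the left side of the diagram, and gives no upper bound for
$\cov(\cM)$ or $\unif(\cN)$. The second, which is the main theorem
\cite[Theorem 2.1]{MS} together with its variant \cite[Theorem 6.1]{MS}, lowers
$\unif(\cN)$ from at least $\lambda$ to at most $|C|$. When cofinalities are
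preserved, the five entries on the left are then at most $|C|$ already in the
smaller model. The consistency strength of such changes is studied in
\cite{Mi01}, and \cite{GKMS} studies extensions without new reals that preserve
the entries. We know of no earlier pair with the same cofinalities in which all
seven entries differ.

Here we change all seven by one forcing, and we compute the whole diagram in
both models. The following is one instance of Theorem~\ref{main}. It needs only
the large cardinal assumption of \cite[Section 7]{MS}.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 & \add(\cN)=\add(\cM)=\gb & \cov(\cN) & \unif(\cM) & \cov(\cM) & \unif(\cN)\\
\hline
V_1[G] & \aleph_2 & \aleph_4 & \aleph_6 & \aleph_8 & \aleph_{10}\\
V_2[G] & \aleph_1 & \aleph_3 & \aleph_5 & \aleph_7 & \aleph_9
\end{array}
\end{equation}

\smallskip

In Section~\ref{S1} we state the theorem and define the forcing. It transfers
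the covering number and the uniformity of an abstract ideal $J\in V_1$ to the
reals, and it does so over $V_1$ and over $V_2$ alike. The theorem then follows
by a choice of $J$. All this rests on Lemma~\ref{key}, which says that a Cohen
real stays Cohen over the later reals from which it was hidden.

\smallskip

Sections~\ref{S2} to \ref{S4} prove that lemma. Limits of conditions along
finitely additive measures are due to Shelah \cite{Sh592}. They were developed,
also for forcings that add eventually different reals, in \cite{KST} and
\cite{CMU}, and our Lemmas~\ref{random}, \ref{evdiff} and \ref{moving} are
versions of the extension lemmas of these papers. From \cite{Sh619} and
\cite{MS} we take three further ideas: to hide Cohen reals from partial random
reals, to use automorphisms of the memory structure, and to descend along
finitely many successor cardinals (see also \cite{KS}). Our main additions are
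Lemma~\ref{average}, which removes unwanted coordinates from a condition, and
the form of the descent in Lemma~\ref{whisper}, which allows localization
forcings that depend on hidden reals.

\smallskip

Section~\ref{S5} has two variations. One contains Theorems 2.1 and 6.1 of
\cite{MS}. The other concerns a single model, in which the two covering numbers
and the two uniformities are four different singular cardinals.

\smallskip

In Section~\ref{S6} we recall how the premises are obtained. We also show that,
for the pairs obtained in this way, two of the restrictions in
Theorem~\ref{main} are necessary.

\begin{notation}
$\cM$ and $\cN$ are the meagre and the null ideal, and $\unif$ is the
characteristic also called non. For the diagram and its standard
characterizations see \cite{BJ}. As in \cite{MS}, $q\geq p$ means that $q$ is
the stronger condition. Models are transitive models of ZFC, and $M\subseteq W$
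means that $M$ is an inner model of $W$. For a finite sequence $t$, $[t]$ is
the basic open set it determines. $\Leb$ is the usual measure on ${}^\omega2$.
A real is a member of one of the usual Polish spaces, and Borel sets and
functions are identified with their codes. An ideal is $\theta$-complete if it
is closed under unions of fewer than $\theta$ sets.
\end{notation}

\section{Changing Seven Characteristics by One Forcing}\label{S1}

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[a)] $V_1\subseteq V_2$ have the same cofinalities, $\sigma$ is regular
and uncountable, and $({}^{<\sigma}V_1)^{V_2}\subseteq V_1$,
\item[b)] $\sigma\leq\theta\leq\kappa_1\leq\kappa_2\leq\kappa_3\leq\kappa_4$
are regular cardinals,
\item[c)] $\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$ are cardinals of
cofinality at least $\theta$, $\kappa_i\leq\lambda_i$ for all $i$, and
$\lambda_2\leq\kappa_3$,
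\item[d)] $C\in V_2$ is a set of ordinals of size $\sigma$, and no $B\in V_1$
with $|B|<\lambda_4$ contains $C$.
\end{itemize}
Then for every large enough $\chi$ with $V_1\models\chi^{<\theta}=\chi$ there
is $P\in V_1$ such that
\begin{itemize}
\item[$\alpha$)] in $V_1$, $P$ is a finite support iteration of
$\sigma$-linked forcings, and $P$ is c.c.c.\ in $V_2$,
\end{itemize}
and such that for every $P$-generic $G$ over $V_2$
\begin{itemize}
\item[$\beta$)] $V_1[G]$ and $V_2[G]$ have the same cofinalities, and
$({}^{<\sigma}V_1[G])^{V_2[G]}\subseteq V_1[G]$,
\item[$\gamma$)] in $V_1[G]$, $\add(\cN)=\add(\cM)=\gb=\theta$ and
\[\cov(\cN)=\lambda_1,\quad \unif(\cM)=\lambda_2,\quad
\cov(\cM)=\lambda_3,\quad \unif(\cN)=\lambda_4,\]
\item[$\delta$)] in $V_2[G]$, $\add(\cN)=\add(\cM)=\gb=\sigma$ and
\[\cov(\cN)=\kappa_1,\quad \unif(\cM)=\kappa_2,\quad
\cov(\cM)=\kappa_3,\quad \unif(\cN)=\kappa_4,\]
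\item[$\varepsilon$)] in both models
$\gd=\cof(\cM)=\cof(\cN)=2^{\aleph_0}=\chi$.
\end{itemize}
\end{theorem}

Thus all seven entries change if $\sigma<\theta$ and $\kappa_i<\lambda_i$ for
all $i$. In this section we prove the theorem from Lemma~\ref{key}. We work in
$V=V_1$ unless another model is named.

\begin{definition}\label{four}
We use four forcings. To each condition $u$ belongs a closed set $[u]$.
\begin{itemize}
\item[1)] Cohen forcing is ${}^{<\omega}\omega$.
\item[2)] $\Ra$ consists of the closed sets $u\subseteq{}^\omega2$ of positive
measure. Smaller sets are stronger, and $[u]=u$. We call $u$
\emph{$(t,\eps)$-large} if $u\subseteq[t]$ and
$\Leb(u)\geq(1-\eps)\Leb([t])$.
\item[3)] $\Ev$ consists of the pairs $(t,\varphi)$ with
$t\in{}^{<\omega}\omega$ and $\varphi\colon\omega\to[\omega]^{<\omega}$ such
that for some $k$ we have $|\varphi(n)|\leq2^{k(n+1)}$ for all $n$. We then say
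that the condition has \emph{shape} $(t,k)$. Let
$(t',\varphi')\geq(t,\varphi)$ if $t\subseteq t'$, $t'(n)\notin\varphi(n)$ for
$|t|\leq n<|t'|$, and $\varphi(n)\subseteq\varphi'(n)$ for $n\geq|t'|$. Let
$[(t,\varphi)]$ be the set of $e\supseteq t$ with $e(n)\notin\varphi(n)$ for
all $n\geq|t|$.
\item[4)] Localization forcing consists of the pairs $(t,\varphi)$, where $t$
is a finite sequence with $t(n)\in[\omega]^{\leq n}$ and
$\varphi\colon\omega\to[\omega]^{\leq|t|}$. Let
$(t',\varphi')\geq(t,\varphi)$ if $t\subseteq t'$,
$\varphi(n)\subseteq t'(n)$ for $|t|\leq n<|t'|$, and
$\varphi(n)\subseteq\varphi'(n)$ for $n\geq|t'|$. Let $[(t,\varphi)]$ be the
set of $S\in\prod_n[\omega]^{\leq n}$ with $t\subseteq S$ and
$\varphi(n)\subseteq S(n)$ for all $n\geq|t|$.
\end{itemize}
\end{definition}

The forcing $\Ev$ is Miller's eventually different forcing \cite{Mil} with
wider side conditions. Finitely many of its conditions with the same stem have
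a common extension.

Let $M\subseteq W$, and let $Q^M$ be one of the four forcings as computed in
$M$. It is $\sigma$-linked in $W$. A filter $K\subseteq Q^M$ that is generic
over $W$ determines a unique real $g\in\bigcap_{u\in K}[u]$. By density, $g$
avoids all null sets coded in $M$ in case 2), is eventually different from all
members of ${}^\omega\omega\cap M$ in case 3), and satisfies $x(n)\in g(n)$ for
almost all $n$, for each $x\in{}^\omega\omega\cap M$, in case 4). Moreover
$K=\{u: g\in[u]\}$, since $g\in[u]$ implies that $u$ is compatible with all
members of $K$.

\begin{definition}\label{frame}
A \emph{frame} consists of
\begin{itemize}
\item[(A)] a regular uncountable $\theta$ and a limit ordinal $\Lambda$ with
$\cf(\Lambda)\geq\theta$,
\item[(B)] a partition of $\Lambda\setminus\{0\}$ into sets $R$, $E$, $L$, where
$L$ is cofinal and $E$ may be empty; we write $D=R\cup E$,
\item[(C)] a $\theta$-complete ideal $J$ on $D$ that contains $D\cap\alpha$ for
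every $\alpha<\Lambda$ and does not contain $R$,
\item[(D)] a cardinal
$\chi=\chi^{<\theta}\geq\theta^{+\omega}+|\Lambda|+|J|$.
\end{itemize}
For a frame we define by recursion the set $I_\alpha$ of \emph{coordinates of
level} $\alpha<\Lambda$:
\begin{align*}
I_0&=J\times\chi,\\
I_\alpha&=\{(\alpha,\emptyset,n): n\in\mathbb Z\}&&\text{for }\alpha\in D,\\
I_\alpha&=\{(\alpha,B,n): B\in[I_{<\alpha}]^{<\theta},\ n\in\mathbb Z\}
&&\text{for }\alpha\in L.
\end{align*}
Here $I_{<\alpha}$ is the disjoint union of the earlier levels, and
$I=I_{<\Lambda}$. The \emph{type} of $(H,i)\in I_0$ is $H$. Let
$\base(c)=\{c\}$ for $c\in I_0$, and
$\base(\alpha,B,n)=\bigcup_{b\in B}\base(b)$. So each base is a subset of $I_0$
of size less than $\theta$, and coordinates with level in $D$ have empty base.
For $\alpha\in D$ let
\[U_\alpha=\{b\in I_{<\alpha}:
\alpha\notin H\text{ for all }(H,i)\in\base(b)\}.\]
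The \emph{memory} $A_a$ of a coordinate $a$ is $\emptyset$ if $a\in I_0$, is
$U_\alpha$ if $a$ has level $\alpha\in D$, and is $B$ if $a=(\alpha,B,n)$ with
$\alpha\in L$.
\end{definition}

So a coordinate of type $H$, and every coordinate that has it in its base, is
hidden from the levels in $H$. Coordinates with level in $D$ are not hidden
from any later level in $D$. Hence the memory is not transitive.

\begin{definition}\label{iteration}
The forcing of the frame is the finite support iteration $P=P_\Lambda$ in which
$P_{\alpha+1}$ is $P_\alpha$ followed by the finite support product of the
$Q_a$, $a\in I_\alpha$. Here $Q_a$ is Cohen forcing, $\Ra$, $\Ev$ or
localization forcing, according as $\alpha=0$, $\alpha\in R$, $\alpha\in E$ or
$\alpha\in L$. It is computed in
\[M_a=V[\langle g_b: b\in A_a\rangle],\]
where $g_b$ denotes the real added by $Q_b$, and also its name.

For $A\subseteq I$, an \emph{$A$-term} is a name $F(g_{b_0},g_{b_1},\dots)$,
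where $F$ is a Borel function in $V$ and $\langle b_n\rangle_n\in V$ is an at
most countable sequence from $A$. The set of the $b_n$ is its \emph{support}.
\end{definition}

By enumerating each level we see that $P$ is a finite support iteration of
$\sigma$-linked forcings. In the completion of $P_\beta$, the truth values of
Borel statements about countably many $g_b$ with $b\in A\subseteq I_{<\beta}$
form a countably complete subalgebra. By the c.c.c.\ it is a complete
subalgebra, and the corresponding extension is $V[\langle g_b:b\in A\rangle]$.
So every real of that model is the value of an $A$-term. For $A=I_{<\beta}$ we
get the whole algebra, because the generic reals determine the generic filter.
So every $P_\beta$-name for a real is forced to equal a single
$I_{<\beta}$-term.

Passing to a dense set, we therefore regard $P_\beta$ as the set of all finite
functions $p$ with $\dom(p)\subseteq I_{<\beta}$ such that each $p(a)$ is an
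$A_a$-term whose Borel function takes only conditions of the appropriate
forcing as values. Then $|P|=\chi$, and
\begin{equation}\label{inG}
p\in G\quad\text{iff}\quad g_a\in[p(a)]\text{ for all }a\in\dom(p).
\end{equation}
A term is $(t,\eps)$-large, or has shape $(t,k)$, if this holds for all values
of its Borel function. A coordinate \emph{occurs} in $p$ if it is in $\dom(p)$
or in the support of some $p(a)$.

\begin{fact}\label{outer}
Let $V\subseteq V'$, let $\sigma$ be regular and uncountable in $V'$, and let
$({}^{<\sigma}V)^{V'}\subseteq V$. Then $P$ is c.c.c.\ in $V'$, and
$({}^{<\sigma}V[G])^{V'[G]}\subseteq V[G]$ for $G$ generic over $V'$.
\end{fact}

\begin{proof}
In $V$ fix names for decompositions of the $Q_a$ into countably many linked
sets. For densely many $p$ there is $h_p\colon\dom(p)\to\omega$ such that the
part of $p$ below the level of $a$ forces $p(a)$ into the $h_p(a)$-th linked
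set. If $h_p\cup h_q$ is a function, then $p$ and $q$ are compatible. Now the
$\Delta$-system lemma in $V'$ gives the c.c.c. A nice name in $V'$ for a
sequence of ordinals of length less than $\sigma$ is thus a subset of $V$ of
size less than $\sigma$, and so it lies in $V$.
\end{proof}

\begin{definition}\label{aut}
For $\beta\leq\Lambda$, $\Aut_\beta$ is the group of level preserving
permutations $\pi$ of $I_{<\beta}$ with $\pi[A_a]=A_{\pi(a)}$ for all $a$. Such
a $\pi$ acts on terms by replacing each $g_b$ with $g_{\pi(b)}$, and on
conditions by $(\pi p)(\pi(a))=\pi(p(a))$.

We extend every permutation $\rho$ of $I_0$ to $I$ by
$\rho(\alpha,B,n)=(\alpha,\rho[B],n)$.
\end{definition}

By induction on $\beta$, each $\pi\in\Aut_\beta$ is an automorphism of
$P_\beta$ that sends the name $g_a$ to $g_{\pi(a)}$. Induction on levels also
gives the following.

\begin{fact}\label{ext}
The extension of permutations from $I_0$ to $I$ respects composition. For a
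permutation $\rho$ of $I_0$ we have:
\begin{itemize}
\item[1)] $\base(\rho(a))=\rho[\base(a)]$.
\item[2)] If $\rho$ fixes $\base(a)$ pointwise, then $\rho(a)=a$. If in addition
the level of $a$ is not in $D$, then $\rho$ fixes all $A_a$-terms.
\item[3)] If $\rho(H,i)=(H',i')$ always implies $H\cap\beta=H'\cap\beta$, then
$\rho\rest I_{<\beta}\in\Aut_\beta$.
\end{itemize}
\end{fact}

Call $Y\subseteq I$ \emph{closed} if $(\alpha,B,n)\in Y$ implies $B\subseteq Y$
and $(\alpha,B,m)\in Y$ for all $m\in\mathbb Z$. A closed set contains the bases
of its members. Every term is a $Y$-term for some closed $Y$ with $|Y|<\theta$.
Let $\lev(Y)$ be the set of levels of members of $Y$.

Enumerate ${}^n2$ as $\langle s^n_k:k<2^n\rangle$. For $g\in{}^\omega\omega$,
the set
\[N(g)=\{y\in{}^\omega2:\exists^\infty n\ \ y\rest n=s^n_{g(n)\bmod 2^n}\}\]
is null.

\begin{lemma}\label{key}
Let $Y$ be closed with $|Y|<\theta$, let $x$ be a $Y$-term, and let
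$c=(H,i)\in I_0\setminus Y$.
\begin{itemize}
\item[a)] If $x$ names a member of ${}^\omega\omega$, then
$\Vdash g_c\not\leq^*x$.
\item[b)] If $x$ names a member of ${}^\omega2$ and
$\lev(Y)\cap R\subseteq H$, then $\Vdash x\in N(g_c)$.
\item[c)] If $x$ names a nowhere dense subtree of ${}^{<\omega}\omega$ and
$\lev(Y)\cap D\subseteq H$, then it is forced that $g_c$ is not a branch of
$x$.
\end{itemize}
\end{lemma}

\begin{explanation}
In c) no coordinate of $Y$ remembers $c$. But coordinates of $Y$ may remember
random and eventually different reals outside $Y$ that do remember $c$. So no
factorization as a product is at hand. The lemma is proved in
Section~\ref{S4}.
\end{explanation}

\begin{definition}
Let $S\in V$ with $S\subseteq D$ and $S\notin J$. In a model $V'\supseteq V$ we
define three cardinals, using the same set $J\in V$:
\begin{itemize}
\item $\unif(J,S)$ is the least size of a subset of $S$ that is contained in no
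member of $J$;
\item $\cov(J,S)$ is the least size of a subfamily of $J$ that covers $S$;
\item $\cov^*(J,S)$ is the least size of an $\mathcal H\subseteq J$ such that
each member of $([S]^{<\theta})^V$ is contained in a member of $\mathcal H$.
\end{itemize}
\end{definition}

\begin{proposition}\label{transfer}
Let $V\subseteq V'$ with $({}^\omega V)^{V'}\subseteq V$, where $V'=V$ is
allowed, and let $G$ be $P$-generic over $V'$. Compute the characteristics of
$J$ in $V'$ and, in a) to d), those of the reals in $V'[G]$.
\begin{itemize}
\item[a)] $\unif(\cN)\leq\unif(J,R)$ and $\cov(\cM)\leq\unif(J,D)$.
\item[b)] $\cov(J,R)\leq\cov(\cN)\leq|\theta|\cdot\cov^*(J,R)$ and\\
$\cov(J,D)\leq\unif(\cM)\leq|\theta|\cdot\cov^*(J,D)$.
\item[c)] If $X\in V'$ is a subset of $\chi$ that is contained in no member of
$([\chi]^{<\theta})^V$, then $\gb\leq|X|$.
\item[d)] If $V$ and $V'$ have the same cofinalities and
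$\unif(J,D)\geq\theta$, then equality holds in a), and
$\gd=2^{\aleph_0}=\chi$.
\item[e)] $V[G]\models\add(\cN)=\add(\cM)=\gb=\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
By Fact~\ref{outer}, all reals of $V'[G]$ are values of terms from $V$. By the
c.c.c., a set of $\nu\geq\aleph_0$ reals in $V'[G]$ is contained in the set of
values of a family of $\nu$ terms that lies in $V'$. In $V$, choose for each
term $x$ a closed set $Y_x$ of size less than $\theta$ that contains its
support.

Let $H_x$ be the union of $D\cap(\sup\lev(Y_x)+1)$ and of the types of the
members of $Y_x\cap I_0$. Then $H_x\in J$. If $\alpha\in D\setminus H_x$, then
$Y_x\subseteq U_\alpha$, so the value of $x$ lies in $M_{a(\alpha)}$, where
$a(\alpha)=(\alpha,\emptyset,0)$. For $\alpha\in R$ the real $g_{a(\alpha)}$
avoids the null sets coded in $M_{a(\alpha)}$. For every $\alpha\in D$ the
reals of $M_{a(\alpha)}$ form a meagre set, since there is a random or an
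eventually different real over that model.

a) If $X\subseteq R$ is contained in no $H_x$, then
$\{g_{a(\alpha)}:\alpha\in X\}$ is not null. If $X\subseteq D$ is contained in
no $H_x$, then every real lies in $M_{a(\alpha)}$ for some $\alpha\in X$.

b) Given fewer than $\cov(J,R)$ terms $x$ for null sets, take $\alpha\in R$
outside all the $H_x$. Then $g_{a(\alpha)}$ avoids these null sets. In the same
way, fewer than $\cov(J,D)$ reals lie in a single $M_{a(\alpha)}$ and so form a
meagre set.

For the upper bounds let $\mathcal H$ witness $\cov^*(J,R)$. For each $x$ there
is $(H,i)\in(\mathcal H\times\theta)\setminus Y_x$ with
$\lev(Y_x)\cap R\subseteq H$. By \ref{key}b), the sets $N(g_c)$ with
$c\in\mathcal H\times\theta$ cover ${}^\omega2$. If $\mathcal H$ witnesses
$\cov^*(J,D)$, we apply the same argument to terms for sequences of nowhere
dense trees. By \ref{key}c), $\{g_c:c\in\mathcal H\times\theta\}$ is not meagre.

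c) By \ref{key}a), $\{g_{(\emptyset,i)}:i\in X\}$ is unbounded.

d) Take fewer than $\unif(J,R)$ terms $x$ for members of ${}^\omega2$, and let
$Z$ be the union of their sets $Y_x$. Since $\theta$ is regular and
$\theta\leq\unif(J,D)\leq\unif(J,R)$, we have $|Z|<\unif(J,R)\leq\chi$. So
there is $c=(H,i)\in I_0\setminus Z$ with $\lev(Z)\cap R\subseteq H$. By
\ref{key}b), applied in $V$ to each $x$ separately, all the given reals lie in
$N(g_c)$. With $D$ in place of $R$, \ref{key}c) gives a real outside any fewer
than $\unif(J,D)$ given meagre sets. Likewise, by \ref{key}a), fewer than
$\chi$ reals do not form a dominating family. Finally, $V$ has only $\chi$
terms.

e) Given fewer than $\theta$ terms for members of ${}^\omega\omega$, let $B$ be
the union of their supports, and let $\alpha\in L$ lie above $\lev(B)$. The
slalom $g_{(\alpha,B,0)}$ localizes all these reals. By Bartoszy\'nski's
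characterization of $\add(\cN)$ \cite[Section 2.3]{BJ}, we get
$\add(\cN)\geq\theta$. Part c), with $V'=V$ and $X=\theta$, gives
$\gb\leq\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a cardinal $\mu>\lambda_4$ with $C\subseteq\mu$. Let $(l,m)$ be $(1,4)$ or
$(2,3)$. In $V_1$ put
\[S_l=\kappa_3\times\kappa_m\times\mu\times
\bigl([\mu]^{<\lambda_l}\sqcup\kappa_l\bigr).\]
For $\xi<\kappa_3$, $\zeta<\kappa_m$, $B\in[\mu]^{<\lambda_m}$,
$F\in[\mu]^{<\theta}$ and $\eta<\kappa_l$, the \emph{basic set}
$H(\xi,\zeta,B,F,\eta)$ consists of those $(\xi',\zeta',\beta,w)\in S_l$ that
satisfy at least one of
\[\xi'<\xi,\qquad\zeta'<\zeta,\qquad\beta\in B,\qquad
w\in[\mu]^{<\lambda_l}\wedge F\not\subseteq w,\qquad
w\in\kappa_l\wedge w<\eta.\]
This set increases with each parameter. So the basic sets generate a
$\theta$-complete ideal $J_l$ on $S_l$.

Well-order $S_1\sqcup S_2\sqcup(\kappa_3\times\{0\})$ so that the first
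component does not decrease, and identify it with an interval $[1,\Lambda)$.
Call the three parts $R$, $E$ and $L$. Then $\cf(\Lambda)=\kappa_3$, and $L$ is
cofinal. Let
\[J=\{H\subseteq D: H\cap R\in J_1\text{ and }H\cap E\in J_2\}.\]
The parameter $\xi$ puts all bounded subsets of $D$ into $J$, and (i) below
shows that $R,E\notin J$. With any large enough $\chi=\chi^{<\theta}$ this is a
frame. Let $P$ be its forcing. Fact~\ref{outer} gives $\alpha$) and $\beta$).
We now compute the characteristics of $J$.

\smallskip
(i) \emph{$\unif(J,S_l)$ is $\lambda_m$ in $V_1$ and $\kappa_m$ in $V_2$.}
A set in $V_1$ of size less than $\lambda_m$ lies in a basic set, by a choice
of $B$. A set in $V_2$ of size less than $\kappa_m$ lies in a basic set, by a
choice of $\zeta$. On the other hand, neither
$\kappa_3\times\kappa_m\times\lambda_m\times\kappa_l$ nor, by premise d),
$\kappa_3\times\kappa_m\times C\times\kappa_l$ lies in a basic set. These two
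sets have sizes $\lambda_m$ and $\kappa_m$.

\smallskip
(ii) \emph{$\cov(J,S_l)$ is at least $\lambda_l$ in $V_1$ and at least
$\kappa_l$ in $V_2$.}
Consider fewer than $\lambda_l$ basic sets, in either model. Since
$\lambda_l\leq\kappa_3\leq\kappa_m$, there are $\xi'$ and $\zeta'$ above all
their parameters $\xi$ and $\zeta$. Since $\mu>\lambda_4$, some $\beta$ lies
outside all their parameters $B$. In $V_1$ let $w$ be the union of their
parameters $F$. It has size less than $\lambda_l$, because $\theta$ is regular
and $\theta\leq\lambda_l$. In $V_2$, if there are fewer than $\kappa_l$ basic
sets, let $w\in\kappa_l$ lie above all their parameters $\eta$. In both cases
$(\xi',\zeta',\beta,w)$ is not covered.

\smallskip
(iii) \emph{$\cov^*(J,S_l)$ is at most $\lambda_l$ in $V_1$ and at most
$\kappa_l$ in $V_2$.}
Let $Z\in([S_l]^{<\theta})^{V_1}$, and look at the last components of its
members. Those in $\kappa_l$ lie below some $\eta<\kappa_l$. Those in
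$[\mu]^{<\lambda_l}$ have a union $w^*\in V_1$ of size less than $\lambda_l$,
because $\cf(\lambda_l)\geq\theta$. For every $\gamma\in\mu\setminus w^*$ we have
$Z\subseteq H(0,0,\emptyset,\{\gamma\},\eta)$. There is such a $\gamma$ below
$\lambda_l$, and by premise d) there is one in $C$. So the pairs
$(\gamma,\eta)\in\lambda_l\times\kappa_l$ give a witness in $V_1$, and the pairs
in $C\times\kappa_l$ give a witness in $V_2$.

\smallskip
In both models $\unif(J,D)$ is the minimum of $\unif(J,R)$ and $\unif(J,E)$, and
\[\cov(J,E)\leq\cov(J,D)\leq\cov^*(J,D)\leq\cov^*(J,R)\cdot\cov^*(J,E).\]
So Proposition~\ref{transfer}, applied with $V'=V_1$ and with $V'=V_2$, gives
$\gamma$), $\varepsilon$) and the four displayed values in $\delta$). By
\ref{transfer}c) with $X=C$, we have $\gb\leq\sigma$ in $V_2[G]$. Finally, by
$\beta$), a family of fewer than $\sigma$ Borel null sets in $V_2[G]$ lies in
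$V_1[G]$, where $\add(\cN)=\theta\geq\sigma$. Hence $\add(\cN)\geq\sigma$ in
$V_2[G]$.
\end{proof}

\section{About Extending Measures}\label{S2}

From now on a \emph{measure} is a finitely additive probability measure on
$\mathcal P(\omega)$ that vanishes on finite sets. A \emph{finite probability}
is a probability measure on $\omega$ with finite support. The following is
classical.

\begin{fact}\label{HB}
Let $W\subseteq W'$, and let $\Xi$ be a measure in $W$. In $W'$ we have:
\begin{itemize}
\item[1)] Let $m$ be a finitely additive probability measure on a subalgebra
$\mathcal S$ of $\mathcal P(\omega)$. Suppose that $m(S)\leq\Xi(Z)$ whenever
$S\in\mathcal S$, $Z\in\mathcal P(\omega)\cap W$ and $S\subseteq Z$. Then some
measure extends both $\Xi$ and $m$. In particular, some measure extends $\Xi$.
\item[2)] Let $S_i\subseteq\omega$ and $x_i\in\mathbb R$ for $i\in K$. Suppose
that for each finite partition of $\omega$ in $W$ and each finite
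$K'\subseteq K$ there is a finite probability $m$ that agrees with $\Xi$ on the
pieces and has $m(S_i)\geq x_i$ for $i\in K'$. Then some measure
$\Xi'\supseteq\Xi$ has $\Xi'(S_i)\geq x_i$ for all $i\in K$.
\end{itemize}
\end{fact}

\begin{proof}
1) Let $f_1$ and $f_2$ be simple functions for $\mathcal P(\omega)\cap W$ and
for $\mathcal S$ respectively. If $f_2\leq f_1$, a comparison of level sets
gives $\int f_2\,dm\leq\int f_1\,d\Xi$. So
$f_1-f_2\mapsto\int f_1\,d\Xi-\int f_2\,dm$ is a well-defined positive
functional on a space that contains the constants. Extend it to $\ell^\infty$
by the Hahn--Banach theorem.

2) The requirements on $\Xi'$ are closed subsets of the compact space
$[0,1]^{\mathcal P(\omega)}$, and they have the finite intersection property.
\end{proof}

In the next two lemmas $M\subseteq W$, and $\Xi$ is a measure in $W$.

\begin{lemma}\label{random}
Let $\cA\in W$ be a non-empty set of sequences
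$\bar b=\langle b_j:j<\omega\rangle\in M$ of Borel subsets of ${}^\omega2$,
closed under the pointwise Boolean operations. Suppose that for each
$\bar b\in\cA$ the function
\[w_{\bar b}(s)=\int\Leb(b_j\cap[s])\,d\Xi(j)\qquad(s\in{}^{<\omega}2)\]
lies in $M$. Let $r$ be $\Ra^M$-generic over $W$. Then there is a measure
$\Xi'\supseteq\Xi$ in $W[r]$ with the following property. If $\eps>0$ and
$\bar b\in\cA$ consists of $(t,\eps)$-large conditions, then
\[u=\{x\in[t]: 2^nw_{\bar b}(x\rest n)\geq1-2\eps\text{ for all }n\geq|t|\}\]
is in $\Ra^M$, and $r\in u$ implies $\Xi'(\{j:r\in b_j\})\geq1-2\eps$.
\end{lemma}

\begin{proof}
In $M$ the function $w_{\bar b}$ defines a Borel measure that is bounded by
$\Leb$. Its density is $f_{\bar b}(x)=\limsup_n2^nw_{\bar b}(x\rest n)$. For
every Borel set $v$ coded in $M$,
\begin{equation}\label{density}
\int_vf_{\bar b}\,d\Leb=\int\Leb(b_j\cap v)\,d\Xi(j).
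\end{equation}
Indeed, this holds for clopen $v$, and either side changes by at most
$\Leb(v\triangle v')$ when $v$ is replaced by $v'$. Since $r$ avoids the null
sets coded in $M$, the map $\bar b\mapsto f_{\bar b}(r)$ is a finitely additive
probability measure on $\cA$. The map
$\bar b\mapsto S(\bar b)=\{j:r\in b_j\}$ is a Boolean homomorphism.

We claim that $S(\bar b)\subseteq Z\in W$ implies $f_{\bar b}(r)\leq\Xi(Z)$.
Otherwise there are a rational $y>\Xi(Z)$ and $v\in\Ra^M$ forcing that
$S(\bar b)\subseteq Z$ and $f_{\bar b}(r)>y$. In $M$ every Borel set of positive
measure contains a condition. Hence $\Leb(b_j\cap v)=0$ for $j\notin Z$, and
$f_{\bar b}>y$ almost everywhere on $v$. Now \eqref{density} gives
$y\Leb(v)\leq\Xi(Z)\Leb(v)$, a contradiction.

By the case $Z=\emptyset$, the formula $m(S(\bar b))=f_{\bar b}(r)$ defines a
finitely additive probability measure $m$. By \ref{HB}.1), $m$ and $\Xi$ have a
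common extension $\Xi'$.

Let $\bar b$ and $u$ be as in the statement. The set $u$ is closed, and
$f_{\bar b}\geq1-2\eps$ on $u$. Let $s$ range over the minimal extensions of $t$
with $2^{|s|}w_{\bar b}(s)<1-2\eps$. The sets $[s]$ partition $[t]\setminus u$,
so
\[2\eps\Leb([t]\setminus u)\leq\sum_s\bigl(\Leb([s])-w_{\bar b}(s)\bigr)
\leq\Leb([t])-w_{\bar b}(t)\leq\eps\Leb([t]).\]
Thus $\Leb(u)\geq\Leb([t])/2$.
\end{proof}

\begin{lemma}\label{evdiff}
In $W$, suppose given for each $i\in K$ a rational $\eps_i>0$ and a sequence
$\langle(t^i,\varphi^i_j):j<\omega\rangle\in M$ of conditions of shape
$(t^i,k_i)$. Suppose that each function
\[w^i(n,v)=\Xi(\{j:v\in\varphi^i_j(n)\})\qquad(n,v<\omega)\]
lies in $M$, and let $\psi^i(n)=\{v:w^i(n,v)>\eps_i2^{-n}\}$. Then
$(t^i,\psi^i)\in\Ev^M$, with a shape that depends only on $t^i$, $k_i$ and
$\eps_i$. If $e$ is $\Ev^M$-generic over $W$, then there is a measure
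$\Xi'\supseteq\Xi$ in $W[e]$ such that, for all $i$,
\[e\in[(t^i,\psi^i)]\quad\text{implies}\quad
\Xi'(\{j:e\in[(t^i,\varphi^i_j)]\})\geq1-2\eps_i.\]
\end{lemma}

\begin{proof}
All finite partial sums of $\sum_vw^i(n,v)$ are at most $2^{k_i(n+1)}$. Hence
$|\psi^i(n)|\leq2^{k_i(n+1)+n}/\eps_i$, which proves the first assertion.

For the second we verify the premise of \ref{HB}.2), for the set of those $i$
with $e\in[(t^i,\psi^i)]$, by a density argument. Fix a finite partition of
$\omega$ in $W$, a finite $K'\subseteq K$, and a condition $(t,\psi)$ above all
$(t^i,\psi^i)$ with $i\in K'$. Put
\[Z_i=\{j:t(n)\notin\varphi^i_j(n)\text{ whenever }|t^i|\leq n<|t|\}.\]
For these $n$ we have $t(n)\notin\psi^i(n)$. So
$\Xi(\omega\setminus Z_i)\leq\sum_n\eps_i2^{-n}\leq2\eps_i$. Choose a finite
probability $m$ that agrees with $\Xi$ on the finite algebra generated by the
partition and the $Z_i$. Let $\psi'$ be the pointwise union of $\psi$ and of
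the $\varphi^i_j$ with $i\in K'$ and $m(\{j\})>0$. Then $(t,\psi')\in\Ev^M$ lies
above $(t,\psi)$, and it lies above $(t^i,\varphi^i_j)$ whenever $j\in Z_i$ and
$m(\{j\})>0$. So it forces that $m$ is as required.
\end{proof}

\section{The First Part of the Proof of Lemma \ref{key}: Limits}\label{S3}

We return to the forcing of a frame. Fix a measure $\Xi_0\in V$ that extends
asymptotic density. All names for measures below are names for extensions of
$\Xi_0$.

\begin{definition}\label{thread}
1) A \emph{thread} of level $\alpha$ is a sequence
$\tau=\langle(a_j,u_j):j<\omega\rangle$ with $a_j\in I_\alpha$ and
$\{(a_j,u_j)\}\in P$, together with a rational $\eps_\tau$, such that:
\begin{itemize}
\item either the $a_j$ are pairwise different ($\tau$ is \emph{moving}), or
$\alpha\in D$ and all $a_j$ equal one coordinate $a_\tau$ ($\tau$ is
\emph{fixed});
\item if $\alpha\in R$, then $\eps_\tau>0$, and all $u_j$ are
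$(t_\tau,\eps_\tau)$-large for one specified $t_\tau$;
\item if $\alpha\in E$, then $\eps_\tau>0$, and all $u_j$ have one shape
$(t_\tau,k_\tau)$;
\item if $\alpha\notin D$, then $\eps_\tau=0$.
\end{itemize}
We let $S_\tau$ be the name for $\{j:g_{a_j}\in[u_j]\}$.

2) A set $\cT$ of threads is \emph{coherent} if
\begin{itemize}
\item[(a)] its threads have finitely many levels, no level has both fixed and
moving threads, and its fixed threads have finitely many coordinates $a_\tau$;
\item[(b)] whenever $\tau,\tau'\in\cT$ are moving threads of level $\alpha$ and
$a_j=a'_{j'}$, we have $u_j=u'_{j'}$ if $\alpha\notin D$, and
$t_\tau=t_{\tau'}$ if $\alpha\in D$.
\end{itemize}

3) A $P_\beta$-name $\Xi$ for a measure \emph{serves} a moving thread $\tau$ of
level less than $\beta$ if $\Vdash\Xi(S_\tau)\geq1-2\eps_\tau$. It serves a
fixed thread $\tau$ of level less than $\beta$ if some condition of the form
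$\{(a_\tau,u_\tau)\}$ forces $\Xi(S_\tau)\geq1-2\eps_\tau$. Here the term
$u_\tau$ is required to have a shape if the level is in $E$.
\end{definition}

A name for an extension of $\Xi$ serves every thread that $\Xi$ serves. If
$\pi\in\Aut_\beta$ and $\Xi$ serves $\tau$, then $\pi\Xi$ serves $\pi\tau$.

\begin{lemma}\label{moving}
Let $\cT$ be a coherent set of moving threads of level $\alpha$. Every
$P_\alpha$-name $\Xi$ for a measure extends to a $P_{\alpha+1}$-name that serves
all threads in $\cT$.
\end{lemma}

\begin{proof}
We work in $V^{P_\alpha}$ and verify the premise of \ref{HB}.2) by density. Fix
a finite partition of $\omega$, finitely many threads
$\langle(a^i_j,u^i_j):j<\omega\rangle$ with numbers $\eps_i$, and a condition
$q$ in the product of the $Q_a$, $a\in I_\alpha$. Call $j$ free if no $a^i_j$
is in $\dom(q)$. All but finitely many $j$ are free, and pieces of positive
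measure are infinite. So for any $\eta>0$ there is a finite probability $m$ that
agrees with $\Xi$ on the pieces, whose support $F$ consists of free numbers, and
whose point masses are at most $\eta$.

Suppose $\alpha\notin R$. By coherence, those $u^i_j$ with $j\in F$ that belong
to one coordinate are equal, or are conditions in $\Ev$ with one stem. So they
have a common extension. Hence some extension of $q$ forces $F\subseteq S_\tau$
for each of our threads $\tau$.

Suppose $\alpha\in R$, and take $\eta$ with $\sum_i\eta/\eps_i^2<1$. By
coherence, all threads that use a coordinate $a$ have the same $t_\tau$, which
we call $t_a$. For the finitely many coordinates $a=a^i_j$ with $j\in F$, choose
points $x_a\in[t_a]$ independently and uniformly at random. For each $i$, the
random variable $m(\{j\in F:x_{a^i_j}\in u^i_j\})$ has mean at least $1-\eps_i$
and variance at most $\sum_jm(\{j\})^2\leq\eta$. By Chebyshev's inequality, with
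positive probability it is at least $1-2\eps_i$ for all $i$ simultaneously.
So there is a set $\Gamma$ of pairs $(i,j)$ with $j\in F$ such that
$m(\{j:(i,j)\in\Gamma\})\geq1-2\eps_i$ for all $i$, and such that with positive
probability $x_{a^i_j}\in u^i_j$ for all $(i,j)\in\Gamma$. For each of our
coordinates $a$, the set
\[[t_a]\cap\bigcap\{u^i_j:(i,j)\in\Gamma,\ a^i_j=a\}\]
then has positive measure and belongs to $Q_a$. Adding these conditions to $q$
forces that $m$ is as required.
\end{proof}

For fixed threads of level $\alpha$ we want to use Lemmas~\ref{random} and
\ref{evdiff}. So certain integrals have to be $U_\alpha$-terms. This is the
requirement called whispering in \cite{Sh592} and \cite{MS}. We meet it by
first serving many copies of the lower threads. The counting is that of
Kuratowski's free set theorem.

\begin{lemma}\label{whisper}
Let $\alpha\in D$, and let $\nu$ be a cardinal with
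$\theta\leq\nu<\theta^{+\omega}$. Suppose that
\begin{itemize}
\item[(a)] $\cT$ is a coherent set of at most $\nu$ threads of levels less than
$\alpha$,
\item[(b)] every coherent set of at most $\nu^+$ threads with the same levels as
$\cT$ is served by a single $P_\alpha$-name,
\item[(c)] $\mathcal F$ is a set of at most $\nu$ many $U_\alpha$-terms for
functions from $\omega\times\omega$ to $[0,1]$.
\end{itemize}
Then there is a $P_\alpha$-name $\Xi$ serving $\cT$ such that, for each
$h\in\mathcal F$, the sequence
$\langle\int h(n,j)\,d\Xi(j):n<\omega\rangle$ is forced to equal a single
$U_\alpha$-term.
\end{lemma}

\begin{proof}
Let $X\subseteq I_0$ be the union of the bases of all coordinates that occur in
$\cT$ or in $\mathcal F$, including those in supports. Then $|X|\leq\nu$. Put
$X^+=X\cap U_\alpha$ and $X^-=X\setminus U_\alpha$. There are $\chi>\nu^+$
coordinates of each type. So we can choose type preserving permutations
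$\pi_\iota$ of $I_0$, for $\iota<\nu^+$, that fix $X^+$ pointwise and such that
the sets $\pi_\iota[X^-]$ are pairwise disjoint. These sets are also disjoint
from $X^+$.

The set $\cT'=\{\pi_\iota\tau:\iota<\nu^+,\ \tau\in\cT\}$ is coherent. Indeed,
the $\pi_\iota$ fix the coordinates with level in $D$ and do not change
$t_\tau$. So only \ref{thread}.2)(b) for levels outside $D$ needs a proof.
Suppose $\pi_\iota(a_j)=\pi_{\iota'}(a'_{j'})$. If $\iota=\iota'$, we use the
coherence of $\cT$. Otherwise the base of this coordinate is contained in
$\pi_\iota[X]\cap\pi_{\iota'}[X]=X^+$. Then the bases of $a_j$ and $a'_{j'}$
are contained in $X^+$. By Fact~\ref{ext}, $\pi_\iota$ fixes $a_j$ and $u_j$,
and $\pi_{\iota'}$ fixes $a'_{j'}$ and $u'_{j'}$. Again the coherence of $\cT$
applies.

By (b), some $P_\alpha$-name $\Xi'$ serves $\cT'$. For $h\in\mathcal F$ let
$w_h$ be an $I_{<\alpha}$-term that is forced to equal
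$\langle\int h(n,j)\,d\Xi'(j):n<\omega\rangle$. Let $X'$ be the union of the
bases of the coordinates in the supports of the $w_h$. Since $|X'|\leq\nu$,
there is $\iota$ with $\pi_\iota[X^-]\cap X'=\emptyset$.

Define a partial injection $\rho$ on three disjoint sets as follows.
\begin{itemize}
\item On $X^+$ it is the identity.
\item On $\pi_\iota[X^-]$ it is $\pi_\iota^{-1}$.
\item It sends the members $(H,i)$ of $X'\setminus X^+$ to pairwise different
coordinates of the form $(H\cap\alpha,i')$ outside $X$.
\end{itemize}
This map preserves the intersection of the type with $\alpha$. It has size at
most $\nu$, and each such intersection is realized by $\chi$ coordinates. So it
extends to a permutation $\rho$ of $I_0$ with the same property. By
Fact~\ref{ext}, $\rho\rest I_{<\alpha}\in\Aut_\alpha$. Note that $\rho$ need not
preserve $U_\alpha$; we apply it only to $P_\alpha$.

Let $\Xi=\rho\Xi'$. Since $\rho\pi_\iota$ fixes $X$ pointwise, we have
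$\rho\pi_\iota\tau=\tau$ for $\tau\in\cT$. So $\Xi$ serves $\cT$. For
$h\in\mathcal F$, the coordinates in the support of $h$ have their bases in
$X^+$, so $\rho h=h$. Hence $\langle\int h(n,j)\,d\Xi(j):n<\omega\rangle$ is
forced to equal $\rho w_h$. This is a $U_\alpha$-term, because
$\rho[X']\subseteq U_\alpha$.
\end{proof}

\begin{proposition}\label{serve}
If $\cT$ is a coherent set of fewer than $\theta^{+\omega}$ threads of levels
less than $\beta\leq\Lambda$, then some $P_\beta$-name for a measure serves all
threads in $\cT$.
\end{proposition}

\begin{proof}
We use induction on the number of levels of $\cT$, for all $\beta$ and all sizes
less than $\theta^{+\omega}$ at once. For $\cT=\emptyset$ use \ref{HB}.1).
Otherwise let $\alpha$ be the largest level, and let $\cT^-$ consist of the
threads of smaller level. By \ref{HB}.1) it is enough to find a
$P_{\alpha+1}$-name. If the threads of level $\alpha$ are moving, apply the
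induction hypothesis to $\cT^-$ and then Lemma~\ref{moving}.

Suppose that they are fixed, and let $\nu=|\cT|+\theta$. We define a set
$\mathcal F$ of at most $\nu$ many $U_\alpha$-terms, identifying countable index
sets with $\omega$. If $\alpha\in R$, it consists of the terms for the functions
$(s,j)\mapsto\Leb(b_j\cap[s])$, where $\bar b$ is a pointwise Boolean
combination of finitely many of the sequences $\langle u_j:j<\omega\rangle$ in
threads of level $\alpha$. If $\alpha\in E$, it consists of the terms for the
characteristic functions of the sets $\{((n,v),j):v\in\varphi_j(n)\}$, one for
each thread of level $\alpha$, where $u_j=(t_\tau,\varphi_j)$.

As $\nu^+<\theta^{+\omega}$, the induction hypothesis gives premise (b) of
Lemma~\ref{whisper} for $\cT^-$. Let $\Xi$ be the name provided by that lemma.
Then the premises of Lemma~\ref{random} or \ref{evdiff} hold for
$W=V^{P_\alpha}$ and $M=V[\langle g_b:b\in U_\alpha\rangle]$. The limit
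conditions in these lemmas are Borel functions of the integrals. So they are
given by $U_\alpha$-terms $u_\tau$. On arguments for which the formula does not
yield a condition (of the stated shape, if $\alpha\in E$), we let the Borel
function take some constant value that is one.

Only finitely many coordinates $a^1,\dots,a^k$ carry threads of level $\alpha$.
Each $g_{a^i}$ is generic for $Q_{a^i}$ over $W[g_{a^1},\dots,g_{a^{i-1}}]$, and
extending $\Xi$ does not change the integrals in question. So we may apply the
appropriate lemma $k$ times in succession. Finally we extend the resulting
measure to $V^{P_{\alpha+1}}$.
\end{proof}

\begin{corollary}\label{limit}
Let $\cT$ be a finite coherent set of threads, and let $p^*\in P$. Suppose that
each $p_j$ is obtained by adding to $p^*$ the $j$-th pairs of all threads in
$\cT$, where these pairs have pairwise different coordinates outside
$\dom(p^*)$. Then there are a $P$-name $\Xi$ for a measure extending $\Xi_0$
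and a condition
\[q=p^*\cup\{(a_\tau,u_\tau):\tau\in\cT\text{ is fixed}\}\]
such that the $u_\tau$ with level in $E$ have shapes, and
\[q\Vdash\Xi(\{j:p_j\in G\})\geq1-2\sum_{\tau\in\cT}\eps_\tau.\]
\end{corollary}

\begin{proof}
Take $\Xi$ and the $u_\tau$ from Proposition~\ref{serve}. By \eqref{inG}, $q$
forces that $\{j:p_j\in G\}=\bigcap_{\tau\in\cT}S_\tau$.
\end{proof}

\section{The Second Part of the Proof of Lemma \ref{key}: Averaging}\label{S4}

Call $p$ \emph{normal} if each $p(a)$ with level in $E$ has a shape, and each
$p(a)$ with level in $R$ is $(t_a,\eps_a)$-large for some $t_a$ and some
rational $\eps_a>0$, where $\sum_a\eps_a<1/4$. For a normal $p$ we also assign
positive rationals $\eps_a$, with sum less than $1/4$, to the coordinates
$a\in\dom(p)$ with level in $E$.

\begin{lemma}\label{normal}
The normal conditions are dense.
\end{lemma}

\begin{proof}
We show by induction on $\alpha$ that, for every $\eta>0$, each
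$p\in P_{\alpha+1}$ has an extension in $P_{\alpha+1}$ that is normal with
$\eta$ in place of $1/4$. Let $\alpha\in R$, and choose rationals $\eps_a>0$ for
$a\in\dom(p)\cap I_\alpha$ with sum less than $\eta/2$. By the Lebesgue density
theorem, some $p'\geq p\rest I_{<\alpha}$ in $P_\alpha$ decides for each such
$a$ a sequence $t_a$ for which $p(a)\cap[t_a]$ is $(t_a,\eps_a)$-large. Replace
$p(a)$ by the term whose value is $p(a)\cap[t_a]$ if this set is
$(t_a,\eps_a)$-large, and $[t_a]$ otherwise. Then apply the induction hypothesis
to $p'$, which has finite domain, with $\eta/2$. For $\alpha\in E$ we decide
shapes in the same way. For other $\alpha$ the terms of level $\alpha$ are left
unchanged.
\end{proof}

For the rest of the section, $Y$, $x$ and $c=(H,i)$ are as in Lemma~\ref{key}.
The next lemma removes the coordinates through which information about $g_c$
could reach $Y$.

\begin{lemma}\label{average}
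Let $\Phi$ be a Borel relation in $V$, and suppose that some condition forces
$\Phi(x,g_c)$. Then $\Phi(x,g_c)$ is forced by a condition $q$ such that every
$a\in\dom(q)$ with level in $D$ lies in $Y$, and every $q(a)$ with level in $E$
has a shape.
\end{lemma}

\begin{proof}
Let $p$ be normal and force $\Phi(x,g_c)$. Choose $k\geq1$ larger than $|n-n'|$
for all $(\alpha,B,n),(\alpha',B',n')\in\dom(p)$. For $j<\omega$ define $\pi_j$
by recursion on levels. It is the identity on $I_0\cup Y$, and
\[\pi_j(\alpha,B,n)=(\alpha,\pi_j[B],n+kj)\qquad
\text{for }(\alpha,B,n)\notin Y.\]
Since $Y$ is closed, whether $(\alpha,B,n)$ lies in $Y$ does not depend on $n$,
and if it does lie in $Y$ then $\pi_j[B]=B$. So $\pi_j$ permutes each level. It
preserves bases, and hence each $U_\alpha$. Thus $\pi_j\in\Aut_\Lambda$. It
fixes $x$ and $g_c$, so each $p_j=\pi_jp$ forces $\Phi(x,g_c)$.

For $a\in\dom(p)$ consider the sequence
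$\langle(\pi_j(a),\pi_j(p(a))):j<\omega\rangle$.
\begin{itemize}
\item If $a\in I_0$, or if $a\in Y$ has level in $L$, the sequence is constant.
Let $p^*$ be the restriction of $p$ to these coordinates.
\item If $a\in Y$ has level in $D$, it is a fixed thread.
\item If $a\notin I_0\cup Y$, it is a moving thread.
\end{itemize}
Threads with level in $D$ get the numbers $\eps_a$. By the choice of $k$, the
coordinates $\pi_j(a)$ of the moving threads are different for different pairs
$(j,a)$. Each $I_\alpha$ with $\alpha\in D$ is contained in $Y$ or disjoint from
$Y$. So our threads form a coherent set.

As $2\sum_a\eps_a<1$, the condition $q$ from Corollary~\ref{limit} forces that
some $p_j$ is in $G$. Hence it forces $\Phi(x,g_c)$, and it has the required
form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
All three parts use the following construction. Let $p$ be a condition with
$c\in\dom(p)$, and let $s_j\supseteq p(c)$ for $j<\omega$. Choose pairwise
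different $c_j\in I_0$ of type $H$ that lie neither in $Y$ nor in the base of a
coordinate occurring in $p$. Let $\pi_j$ be the transposition of $c$ and $c_j$.
By Fact~\ref{ext}, it extends to a member of $\Aut_\Lambda$ that fixes $Y$
pointwise, and so fixes $x$. Let $p_j$ be $\pi_jp$ with its value at $c_j$
extended to $s_j$. If $p$ forces $\Phi(x,g_c)$, then $p_j$ forces
$\Phi(x,g_{c_j})$ and $s_j\subseteq g_{c_j}$.

The coordinates $a\in\dom(p)$ contribute to $\langle p_j:j<\omega\rangle$ as
follows.
\begin{itemize}
\item If $c\in\base(a)$, then the level of $a$ is not in $D$, and we get a
moving thread with number $0$. The base of $\pi_j(a)$ contains $c_j$ and no
other $c_{j'}$. So these coordinates are different for different pairs $(j,a)$.
\item If the level of $a$ is not in $D$ and $c\notin\base(a)$, then all $\pi_j$
fix $a$ and $p(a)$.
\item If the level $\alpha$ of $a$ is in $H$, then no member of $U_\alpha$ has
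$c$ or $c_j$ in its base. Again all $\pi_j$ fix $a$ and $p(a)$.
\item If the level of $a$ is in $D\setminus H$, we get a fixed thread, provided
that $p(a)$ is large or has a shape.
\end{itemize}
Under the last proviso Corollary~\ref{limit} applies. Only the coordinates of
the last kind contribute to the sum of the $\eps_\tau$.

\smallskip
a) Suppose that $p$ forces $g_c(n)\leq x(n)$ for all $n\geq l_0$. We may assume
that $p$ is normal and that $s=p(c)$ has length $l\geq l_0$. Let
$s_j=s^\frown\langle j\rangle$. Then $p_j\Vdash x(l)\geq j$. By
Corollary~\ref{limit}, some condition forces that $\{j:p_j\in G\}$ has positive
measure, and so is infinite. This is absurd.

\smallskip
b) Suppose that some condition forces $x\rest n\neq s^n_{g_c(n)\bmod2^n}$ for
all $n\geq l_0$. Let $p$ be a condition that forces this and has the form given
by Lemma~\ref{average}. Strengthening $p$ at $c$ only, we may assume that
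$s=p(c)$ has length $l\geq l_0$. Let $s_j=s^\frown\langle j\rangle$. Then
\[p_j\Vdash x\rest l\neq s^l_{j\bmod2^l}.\]
Since $\lev(Y)\cap R\subseteq H$, all fixed threads have their levels in $E$.
Their numbers $\eps_\tau$ may therefore be chosen freely, and we choose them
with $2\sum\eps_\tau<2^{-l}$. By Corollary~\ref{limit}, some condition forces
$\Xi(\{j:p_j\in G\})>1-2^{-l}$. Each residue class modulo $2^l$ has measure
$2^{-l}$, so it meets $\{j:p_j\in G\}$. Then $x\rest l$ differs from every member
of ${}^l2$, a contradiction.

\smallskip
c) Suppose that some condition forces $g_c$ to be a branch of $x$. Let $p$ be a
condition that forces this and has the form given by Lemma~\ref{average}. We may
assume $c\in\dom(p)$. Enumerate the extensions of $p(c)$ as
$\langle t_n:n<\omega\rangle$, and let $s_j=t_n$ if $2^n$ is the largest power
of $2$ dividing $j+1$. Then $p_j\Vdash s_j\in x$. Since
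$\lev(Y)\cap D\subseteq H$, there are no fixed threads. By
Corollary~\ref{limit}, some condition forces $\Xi(\{j:p_j\in G\})=1$. Each set
$\{j:s_j=t_n\}$ has positive density. So that condition forces every extension
of $p(c)$ into $x$, although $x$ is nowhere dense.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two Variations}\label{S5}

The first variation makes no assumption about the preservation of cardinals.

\begin{theorem}\label{old}
Suppose that
\begin{itemize}
\item[a)] $V_1\subseteq V_2$ and $({}^\omega V_1)^{V_2}\subseteq V_1$,
\item[b)] in $V_1$, $\lambda$ is a cardinal of uncountable cofinality,
\item[c)] $C\in V_2$, $C\subseteq\mu$, and no $B\in V_1$ with
$|B|^{V_1}<\lambda$ contains $C$.
\end{itemize}
Then there is in $V_1$ a finite support iteration $P$ of $\sigma$-linked
forcings, c.c.c.\ in $V_2$, such that for every $P$-generic $G$ over $V_2$
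\begin{itemize}
\item[$\alpha$)] $({}^\omega V_1[G])^{V_2[G]}\subseteq V_1[G]$,
\item[$\beta$)] $V_1[G]\models\cov(\cM)=\unif(\cN)=\lambda$,
\item[$\gamma$)] $V_2[G]\models\cov(\cM)\leq\unif(\cN)\leq|C|$.
\end{itemize}
\end{theorem}

\begin{proof}
By c) we have $\lambda\leq\mu$, and by a) and c) the set $C$ is uncountable in
$V_2$. Take $\theta=\aleph_1$, $E=\emptyset$, $R=\omega_1\times\mu$ and
$L=\omega_1\times\{\mu\}$, and order $R\cup L$ lexicographically. Let $J$ be
generated in $V_1$ by the sets $(\xi\times\mu)\cup(\omega_1\times B)$ with
$\xi<\omega_1$ and $B\in[\mu]^{<\lambda}$. In $V_1$ we have
$\unif(J,R)=\lambda$, with witness $\omega_1\times\lambda$. In $V_2$ the set
$\omega_1\times C$ shows $\unif(J,R)\leq|C|$. Now apply Fact~\ref{outer} and
Proposition~\ref{transfer}, using part d) for $V'=V_1$ and part a) for
$V'=V_2$.
\end{proof}

This contains Theorems 2.1 and 6.1 of \cite{MS}, without a distinction according
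to $\cf(\mu)$. It adds the lower bound for $\cov(\cM)$ in $V_1[G]$, which is not
part of those statements.

The second variation needs neither large cardinals nor assumptions on cardinal
arithmetic.

\begin{theorem}\label{singular}
Let $\theta$ be regular and uncountable. Let
$\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$ be cardinals of cofinality
at least $\theta$, and suppose $\lambda_2\leq\delta\leq\lambda_3$ for some
regular $\delta$. Then some finite support iteration of $\sigma$-linked forcings
forces $\add(\cN)=\gb=\theta$, $\cov(\cN)=\lambda_1$, $\unif(\cM)=\lambda_2$,
$\cov(\cM)=\lambda_3$ and $\unif(\cN)=\lambda_4$.
\end{theorem}

\begin{proof}
The proof of \ref{main}$\gamma$) uses neither $V_2$ nor $C$. Carry it out with
$\kappa_1=\kappa_2=\theta$, $\kappa_3=\kappa_4=\delta$ and $\mu=\lambda_4^+$.
\end{proof}

For example, we may take $\theta=\aleph_1$ and
$\lambda_i=\aleph_{\omega_1\cdot i}$. Earlier results on singular entries are
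surveyed in the introduction of \cite{CMU}. It is noted there that no way was
known to make $\unif(\cM)$ singular by a finite support iteration.

\section{Getting the Premises of \ref{main}, and Their Necessity}\label{S6}

We quote the pair of models that Mildenberger and Shelah derive from Gitik's
work \cite{Gi}.

\begin{theorem}[{\cite[Theorems 7.1 and 7.2]{MS}}]\label{gitik}
Let $\sigma$ be regular and uncountable. From a measurable cardinal $\mu>\sigma$
of Mitchell order $\mu^{++}+\sigma$ one obtains models $V_1\subseteq V_2$ with
the same cofinalities and the same $H(\mu)$ such that
$({}^{<\sigma}V_1)^{V_2}\subseteq V_1$, $\mu$ is a singular cardinal of
cofinality $\sigma$, and some $C\subseteq\mu$ of size $\sigma$ in $V_2$ is
contained in no set in $V_1$ of size less than $\mu$.
\end{theorem}

Such a pair satisfies premises a) and d) of Theorem~\ref{main} for every
$\lambda_4\leq\mu$. Taking $\sigma=\aleph_1$ we get:

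\begin{corollary}
Relative to a measurable cardinal $\mu$ of Mitchell order $\mu^{++}+\omega_1$,
there are two models, one inside the other, that have the same
$\omega$-sequences and the same cofinalities and whose characteristics are as
in \eqref{table}.
\end{corollary}

In Theorem~\ref{main} the additivities always fall to $\sigma$. Also, the new
value of $\unif(\cM)$ is at least the old value of $\add(\cM)$, unlike in
\cite[Theorem 1.3]{MS}. Neither feature can be avoided when covering fails at
only one cardinal.

\begin{proposition}\label{sharp}
Let $W_1\subseteq W_2$ have the same reals and the same cofinalities. Let $\mu$
be an infinite cardinal such that for every infinite set of ordinals $X\in W_2$
\begin{itemize}
\item[(i)] if $X$ is a bounded subset of $\mu$, then $X$ has a superset in
$W_1$ of size $|X|$,
\item[(ii)] $X$ has a superset in $W_1$ of size at most $|X|+\mu$.
\end{itemize}
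Then:
\begin{itemize}
\item[1)] If $\unif(\cM)$ differs in the two models, then
$\add(\cM)^{W_2}\leq\cf(\mu)$.
\item[2)] If $\add(\cN)^{W_1}>\cf(\mu)$, and $\cov(\cM)$ or $\unif(\cN)$ differs
in the two models, then $\unif(\cM)^{W_2}\geq\add(\cM)^{W_1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Witnesses in $W_1$ remain witnesses in $W_2$, so values can only decrease.

1) Let $X\in W_2$ be non-meagre with $|X|<\unif(\cM)^{W_1}$. Every set of reals
in $W_1$ of size at most $|X|$ is meagre. So by (ii), $|X|<\mu$ and $X$ is
contained in the range of some sequence
$\langle y_\xi:\xi<\mu\rangle\in W_1$. By (i), $X\cap\{y_\xi:\xi<\nu\}$ is meagre
for each $\nu<\mu$. Thus $X$ is a union of $\cf(\mu)$ meagre sets.

2) Suppose that $X\in W_2$ is non-meagre and $|X|<\add(\cM)^{W_1}$. Assume first
that in $W_1$ fewer than $\mu$ meagre Borel sets cover the reals. At most $|X|$
of them cover $X$. By (i), some subfamily in $W_1$ of size at most $|X|$ covers
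$X$. Its union is meagre, which is impossible.

So $\mu\leq\cov(\cM)\leq\unif(\cN)$ in $W_1$. Both characteristics have
cofinality at least $\add(\cN)$. This is immediate for $\unif(\cN)$, and for
$\cov(\cM)$ it is a theorem of Bartoszy\'nski and Judah
\cite[Section 5.1]{BJ}. Hence both exceed $\mu$ in $W_1$. By (ii), a witness in
$W_2$ of size less than the value in $W_1$ would be contained in such a witness
in $W_1$. So neither characteristic differs in the two models.
\end{proof}

The models of Theorem~\ref{gitik} satisfy (i), since they have the same
$H(\mu)$. They satisfy (ii), since they lie between a ground model and a
$\mu^+$-c.c.\ extension of it; see the proof of \cite[Theorem 7.2]{MS}. Both
properties pass to $V_1[G]\subseteq V_2[G]$ for every forcing in $V_1$ that is
c.c.c.\ in $V_2$. So Proposition~\ref{sharp} applies to every such construction
over these models, with $\cf(\mu)=\sigma$.

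\begin{remark}
We do not claim that the remaining restrictions in Theorem~\ref{main} are
necessary. In particular, $\lambda_2\leq\kappa_3$ comes from the finite
supports: the Cohen reals added along the iteration give
$\unif(\cM)^{V_1[G]}\leq\cf(\Lambda)\leq\cov(\cM)^{V_2[G]}$. We do not know
whether another kind of iteration, such as that of \cite{Br}, can change all
seven entries without this inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure
of the Real Line}, A K Peters, 1995.

\bibitem{Br} J.~Brendle, \emph{Shattered iterations}, arXiv:2302.05069.

\bibitem{CMU} M.~A.~Cardona, D.~A.~Mej\'ia and A.~F.~Uribe-Zapata, \emph{A
general theory of iterated forcing using finitely additive measures},
arXiv:2406.09978.

\bibitem{Gi} M.~Gitik, \emph{The negation of the singular cardinal hypothesis
from $o(\kappa)=\kappa^{++}$}, Ann. Pure Appl. Logic 43 (1989), 209--234.

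\bibitem{GKMS} M.~Goldstern, J.~Kellner, D.~A.~Mej\'ia and S.~Shelah,
\emph{Controlling cardinal characteristics without adding reals}, J. Math. Log.
21 (2021); arXiv:2006.09826.

\bibitem{KST} J.~Kellner, S.~Shelah and A.~R.~T\u{a}nasie, \emph{Another
ordering of the ten cardinal characteristics in Cicho\'n's diagram}, Comment.
Math. Univ. Carolin. 60 (2019), 61--95.

\bibitem{KS} A.~Kumar and S.~Shelah, \emph{Saturated null and meager ideal},
Trans. Amer. Math. Soc. 371 (2019), 4475--4491.

\bibitem{Mi98} H.~Mildenberger, \emph{Changing cardinal invariants of the reals
without changing cardinals or the reals}, J. Symbolic Logic 63 (1998), 593--599.

\bibitem{Mi01} H.~Mildenberger, \emph{The strengths of some violations of
covering}, Math. Log. Q. 47 (2001).

\bibitem{MS} H.~Mildenberger and S.~Shelah, \emph{Changing cardinal
characteristics without changing $\omega$-sequences or cofinalities}, Ann. Pure
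Appl. Logic 106 (2000), 207--261. Numbered references are to
arXiv:math/9901096.

\bibitem{Mil} A.~W.~Miller, \emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{Sh592} S.~Shelah, \emph{Covering of the null ideal may have countable
cofinality}, Fund. Math. 166 (2000), 109--136.

\bibitem{Sh619} S.~Shelah, \emph{The null ideal restricted to some non-null set
may be $\aleph_1$-saturated}, Fund. Math. 179 (2003), 97--129.

\end{thebibliography}

\end{document}
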